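\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\de}{\delta}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\Om}{\Omega}
\renewcommand{\phi}{\varphi}
\renewcommand{\d}{\partial}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\br}[1]{\left\langle #1 \right\rangle}
\newcommand{\Case}[1]{\smallskip\noindent \underline{Case #1:}}
\newcommand{\Step}[1]{\smallskip\noindent \underline{Step #1:}}
\newcommand{\Subcase}[1]{\smallskip\noindent \underline{Subcase #1:}}

\begin{document}
\title[The Critical Curve for Coupled Wave Equations]{The Critical Curve and the Lifespan for Coupled Wave Equations in High Dimensions}
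\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the system $\Box u=|v|^p$, $\Box v=|u|^q$ with small data of compact support in $n\geq 4$ space dimensions. Blow-up is known to occur on and below a curve in the $(p,q)$-plane found by Del Santo, Georgiev and Mitidieri. We construct global solutions above this curve along its entire length, and we bound the lifespan from below with the optimal order on and below the curve. This is done for radial data in every dimension and for arbitrary data when $n=4,5$. For arbitrary data and $n\geq 6$, we cover an explicit arc of the curve.
\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the weakly coupled system
\begin{equation}\label{sys}
\left\{
\begin{array}{l}
\d_t^2 u-\Delta u=F(v),\quad \d_t^2 v-\Delta v=G(u) \quad\quad \text{in\: $(0,\infty)\times\R^n$}\\[1mm]
(u,\d_tu)|_{t=0}=\e(\phi_1,\psi_1),\quad (v,\d_tv)|_{t=0}=\e(\phi_2,\psi_2),
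\end{array}\right.
\end{equation}
where $\phi_i,\psi_i\in\mathcal C_c^\infty(\R^n)$ and $\e>0$ is small. The model case is $F(v)=|v|^p$, $G(u)=|u|^q$. More generally, we allow any $F,G\in\mathcal C^1(\R)$ with
\begin{equation}\label{FG}
F(0)=G(0)=0,\quad\quad |F'(v)|\leq A|v|^{p-1},\quad\quad |G'(u)|\leq A|u|^{q-1},
\end{equation}
and we label the unknowns so that $1<p\leq q$. The problem is to decide for which $(p,q)$ small solutions are global, and how long they exist otherwise. For a single equation, the dividing power is the Strauss exponent; see John \cite{Jo}, Lindblad and Sogge \cite{LS}, Georgiev, Lindblad and Sogge \cite{GLS}, and the references there.

For the system, Del Santo, Georgiev and Mitidieri \cite{DGM} introduced the quantity
\begin{equation}\label{Ga}
\Gamma=\Gamma(p,q)=\frac{q+2+p^{-1}}{pq-1}-\frac{n-1}{2}
\end{equation}
and proved blow-up for $\Gamma>0$. In dimensions $n=2,3$, the critical role of the curve $\Gamma=0$ and the size of the lifespan were established by Del Santo \cite{DS}, Kubo and Ohta \cite{KO}, and Agemi, Kurokawa and Takamura \cite{AKT}. Their proofs use the positivity of the fundamental solution, which is lost when $n\geq 4$. In these higher dimensions, the blow-up side is nevertheless complete. Upper bounds for the lifespan are known whenever $\Gamma\geq0$, by the work of Kurokawa, Takamura and Wakasa \cite{KTW} and of Ikeda, Sobajima and Wakasa \cite{ISW}.

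The existence side has remained incomplete for $n\geq 4$. Here the curve $\Gamma=0$ runs from the diagonal to the point $(1,\frac{n+5}{n-3})$. The global solutions of \cite{DGM} come from weighted Strichartz estimates, whose limited range of Lebesgue exponents imposes extra conditions on $(p,q)$ and excludes the part of the curve far from the diagonal. The lower bounds of Georgiev, Takamura and Zhou \cite{GTZ} for $\Gamma>0$ rest on estimates of the same kind, and they miss the optimal power of $\e$ by an arbitrarily small amount. As far as we know, there is no $n\geq 4$ for which the whole curve has been shown to be critical, or the optimal lifespan obtained, even for radial data.

To state our result, we need some terminology. Throughout the paper,
\begin{equation*}
m=\frac{n-1}{2}\:,\quad\quad r=|x|,\quad\quad \br{w}=1+|w|.
\end{equation*}
A solution on $[0,T)$ is a pair $(u,v)$ which is supported in a cone $r\leq t+C$, has $|u|^q,|v|^p$ locally integrable on $[0,T)\times\R^n$, and satisfies the Cauchy problem \eqref{sys} in the sense of distributions. The lifespan $T_\e$ is the supremum of all $T$ for which a solution exists. We work under either of the following hypotheses.

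\begin{itemize}
\item[(R)] The data are radial, while $(n-5)q<n+3$ and $(n-5)(pq-1)<4(p+1)$.
\item[(G)] The data are arbitrary, and either $n=4$, or else $n\geq5$, $pq\leq n$ and
\begin{equation}\label{G}
\max\left(1,\frac{mp}{m+1}\right)\cdot(m^2-m-1)\cdot\frac{pq+(n-1)q-n}{n^2-pq}<1.
\end{equation}
\end{itemize}

\begin{theorem}\label{main}
Let $n\geq4$ and $1<p\leq q$. Assume \eqref{FG} together with either {\rm(R)} or {\rm(G)}. Then there exist $c,\e_0>0$ such that the following hold for $0<\e\leq\e_0$.
\begin{itemize}
\item[(a)] If $\Gamma<0$, then \eqref{sys} has a global solution.
\item[(b)] If $\Gamma=0$ and $p<q$, then $T_\e\geq\exp\bigl(c\e^{-p(pq-1)}\bigr)$.
\item[(c)] If $\Gamma=0$ and $p=q$, then $T_\e\geq\exp\bigl(c\e^{-p(p-1)}\bigr)$.
\item[(d)] If $\Gamma>0$, then $T_\e\geq c\e^{-1/\Gamma}$.
\end{itemize}
\end{theorem}

Apart from the value of $c$, the bounds in (b) through (d) coincide with the upper bounds that \cite{KTW, ISW} give in the model case under a positivity condition on the data.

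Let us explain how much the two hypotheses cover. When $n=4$, there is no restriction on the exponents or on the symmetry of the data. In general, the counterpart of the subconformal range of \cite{GLS} is
\begin{equation}\label{sub}
m(pq-1)\leq p+q+2,\quad\quad\text{that is,}\quad\quad \frac1{p+1}+\frac1{q+1}\geq\frac{n-1}{n+1}\:.
\end{equation}
Since $p^{-1}<p$, this range is a neighborhood of the entire set $\Gamma\geq0$. It implies that $q<\frac{n+5}{n-3}$ and that $(m-2)(pq-1)\leq p+q+4-2pq<2(p+1)$. Thus, the inequalities in (R) hold throughout \eqref{sub} in every dimension. When $n=5$, the same is true of (G). Indeed, \eqref{sub} gives $2pq\leq p+q+4<pq+5$, so $pq<5$, and the left side of \eqref{G} is then at most $\max(1,2p/3)\cdot q/5<1$. When $n\geq 6$, hypothesis (G) holds for all $q\leq\frac{n+3}{n-1}$ and somewhat beyond, but it fails near the end of the critical curve. That part of the problem remains open for nonradial data.

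The upper restrictions in (R) only concern the growth of $F,G$ at infinity; see Corollary \ref{lip}. As for uniqueness, the solution under (G) is the unique fixed point of a contraction. Under (R), we prove uniqueness in a natural class when $(n-5)q<n+1$, which includes all of \eqref{sub} for $n\leq11$. We make no such claim for larger $q$.

Our starting point is an idea of Karageorgis \cite{Ka}, who refined the radial estimates of Kubo and Kubota \cite{KK}. By the Rodrigues formulas, the kernel of the radial Riemann operator has primitives that produce no boundary terms. One may thus integrate by parts, regardless of the parity of $n$, and trade a derivative of the data for a milder singularity at $r=0$. We carry out this integration by parts along the \textit{outgoing light rays}, instead of at a fixed time. This gives a pointwise estimate which involves only the derivative $\d_t+\d_r$, on both sides. The transversal derivative $\d_t-\d_r$ is never estimated, and this is what allows us to reach the end of the curve. For nonradial data, we prove an averaged estimate of the same shape, so that one iteration handles both cases. The formula we need is the following one; see \cite[Lemma 1.3]{Ka} and also Rammaha \cite{Ra}.

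\begin{lemma}[The Riemann operator]\label{Rie}
Let $P_N$ and $\mathcal T_N$ be the Legendre and Tchebyshev polynomials of degree $N=\lfloor n/2\rfloor-1$. Set $R(z)=0$ for $z>1$. For $z\leq1$, set
\begin{equation*}
R(z)=P_N(z)\,\mathbf 1_{\{z\geq-1\}}\quad\text{or}\quad
R(z)=\frac{\sqrt2}{\pi}\int_{\max(z,-1)}^1\frac{\mathcal T_N(\sigma)\:d\sigma}{\sqrt{\sigma-z}\,\sqrt{1-\sigma^2}}
\end{equation*}
according as $n$ is odd or even. The free wave with smooth radial data $(0,g)$ is then
\begin{equation*}
\frac1{2r^m}\int_0^\infty R\left(\frac{\la^2+r^2-t^2}{2r\la}\right)\la^mg(\la)\:d\la.
\end{equation*}
\end{lemma}

Section \ref{pre} contains the integration by parts and some other preparatory facts. In section \ref{inh}, we estimate the solution of the inhomogeneous equation, first for radial sources and then for general ones. Theorem \ref{main} and Corollary \ref{lip} are proved in section \ref{non}.

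\section{Preliminary Facts}\label{pre}

After a dilation and a translation in time, we may assume that the data are prescribed at $t=2$ and supported in $r\leq1$. All functions below are supported in the region $t\geq2$, $t-r\geq1$. We let $Lf$ be the convolution of $f$ with the forward fundamental solution. If $u_0,v_0$ are the free waves with data $(\phi_1,\psi_1)$ and $(\phi_2,\psi_2)$, then \eqref{sys} becomes
\begin{equation}\label{int}
u=\e u_0+LF(v),\quad\quad v=\e v_0+LG(u).
\end{equation}
We write $a\approx b$ when the ratio $a/b$ is bounded above and below by positive constants.

Our first lemma records the cancellation in the kernel $R$. Its proof follows \cite[Section 2]{Ka}, and it is the only one in which we distinguish between odd and even $n$.

\begin{lemma}\label{ker}
Set $\rho(w)=R(2w-1)$ and $\rho_1(w)=\int_w^1\rho$. For $w\leq1$ with $w\ne0$, one has
\begin{equation}\label{rho}
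|\rho(w)|\leq C|w|^{-1/2}\br{w}^{1/2-m},\quad\quad |\rho_1(w)|\leq C(1-w)\br{w}^{-m}.
\end{equation}
\end{lemma}

\begin{proof}
Since $m>1$, the second estimate follows from the first once we know that $\int R=0$. When $n$ is odd, both facts are clear because $N\geq1$.

Suppose that $n$ is even. For $|z|<1$, we bound $(1+\sigma)^{-1/2}$ by $(1+z)^{-1/2}$ and note that $\int_z^1[(\sigma-z)(1-\sigma)]^{-1/2}d\sigma=\pi$. For $z<-1$, we use $\sigma-z\geq|1+z|$. In either case, $|R(z)|\leq C|1+z|^{-1/2}$. By the Rodrigues formula, $\mathcal T_N(\sigma)(1-\sigma^2)^{-1/2}$ is a multiple of the $N$th derivative of $(1-\sigma^2)^{N-1/2}$. For $z<-1$, we may thus integrate by parts $N$ times to get $|R(z)|\leq C|1+z|^{-N-1/2}$, where $N+1/2=m$. Finally,
\begin{equation*}
\int_z^1R=\frac{2\sqrt2}{\pi}\int_{-1}^1\sqrt{\sigma-z}\cdot\frac{\mathcal T_N(\sigma)}{\sqrt{1-\sigma^2}}\:d\sigma,\quad\quad z<-1,
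\end{equation*}
and one integration by parts shows that this tends to zero as $z\to-\infty$.
\end{proof}

We now introduce coordinates adapted to the outgoing rays. Fix $(t,r)$ with $r>0$. To a source point with time $t'$ and radius $\la$, we associate
\begin{equation}\label{co}
\de=(t-r)-(t'-\la),\quad\quad \ka=\frac{2r}{2r+\de}\:,\quad\quad w=\frac{2\la-\de}{2\ka\la}\:.
\end{equation}
The domain of dependence $|r-\la|<t-t'$ is the set $\Sigma=\{\de>0,\ 0<\la<r+\de/2\}$. For fixed $\de$, the variable $w$ increases from $-\infty$ to $1$ across $\Sigma$, and
\begin{equation}\label{co2}
\la=\frac{\de}{2(1-\ka w)}\:,\quad\quad \frac{d\la}{2\la^2}=\frac{\ka}{\de}\:dw,\quad\quad \ka\leq\min\left(1,\frac r\la\right).
\end{equation}
We also set $\Theta=r(\d_t+\d_r)$. This is the operator $r\d_r$ with $t-r$ held fixed.

\begin{lemma}\label{ray}
Let $f$ be radial and $O(\la^{-\mu-2})$ on bounded sets for some $\mu<m$.
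\begin{itemize}
\item[(a)] One has the absolutely convergent representation
\begin{equation}\label{rep}
r^mLf(t,r)=\frac12\iint_\Sigma\rho(w)\,\la^mf\:d\la\,d\de,
\end{equation}
as well as the estimate
\begin{equation}\label{abs}
\iint_\Sigma|\rho(w)|\,\la^{j-2}\:d\la\,d\de\leq C(j)\,r^j,\quad\quad 0<j<1.
\end{equation}
\item[(b)] If $\Theta f$ is also $O(\la^{-\mu-2})$ on bounded subsets of $\{t'>2,\ \la>0\}$, then
\begin{equation}\label{key}
r^m\bigl(|Lf|+|\Theta Lf|\bigr)\leq C\iint_\Sigma k\,\la^m\bigl(|f|+|\Theta f|\bigr)\:d\la\,d\de,\quad\quad k=\frac{\ka\br{w}^{1-m}}{1+\ka|w|}\:.
\end{equation}
On the right side, $\Theta f$ includes the Dirac mass of weight $\la f(2+,\la)$ which is due to the jump of $f$ at $t'=2$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{co2}, we have $\la\leq\de\max(1,(1-w)^{-1})$, so the integral in \eqref{abs} equals
\begin{equation*}
\int_0^\infty\frac{2\ka}{\de}\int_{-\infty}^1|\rho(w)|\la^j\:dw\,d\de\leq C\int_0^\infty\frac{r\de^{j-1}}{2r+\de}\:d\de\leq Cr^j.
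\end{equation*}
Since $t-t'=\de+r-\la$, one finds that $\la^2+r^2-(t-t')^2=2r\la(2w-1)$. For smooth $f$, identity \eqref{rep} thus follows from Lemma \ref{Rie} and Duhamel's principle. The general case follows by dominated convergence, in view of \eqref{abs} and the fact that $\mu+2<n$.

To prove (b), we set $H=\la^{m+2}f$ and write \eqref{rep} as
\begin{equation*}
r^mLf=\int_0^\infty B\:\frac{d\de}{\de}\:,\quad\quad B=\ka\int_{-\infty}^1\rho(w)H\:dw.
\end{equation*}
The inner integral runs along one outgoing ray, on which $\d_w\la=\ka\la/(1-\ka w)$. As $\rho_1$ vanishes at both $1$ and $-\infty$, an integration by parts gives
\begin{equation}\label{B1}
B=\ka\int_{-\infty}^1\frac{\ka\rho_1(w)}{1-\ka w}\cdot\Theta H\:dw.
\end{equation}
Next, we vary $r$ while keeping $t-r$ and $\de$ fixed. The ray does not move, so $B$ depends on $r$ through $\ka$ alone, and $r\d_r\ka=\ka(1-\ka)$. Differentiating the definition of $B$, we get
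\begin{equation}\label{B2}
\Theta B=(1-\ka)B+\ka\int_{-\infty}^1\frac{\ka(1-\ka)\,w\rho(w)}{1-\ka w}\cdot\Theta H\:dw.
\end{equation}
Since $\rho_1$ and $w\rho$ are bounded, both formulas remain valid for almost every $r$ when $H$ has a jump, and $B$ is locally absolutely continuous in $r$.

The fractions in \eqref{B1} and \eqref{B2} are at most $Ck$. For $w<0$, this is immediate from \eqref{rho}. For $0\leq w\leq1$, it holds because $1-\ka w\geq\max(1-w,1-\ka)$. We now integrate in $\de$ and use \eqref{co2} to return to the variable $\la$. This yields \eqref{key}. The interchange of $\Theta$ with the integral is justified by Fubini's theorem, as the proof of Proposition \ref{rad} will show that the right side of \eqref{key} is locally bounded.
\end{proof}

Our estimates will be stated on dyadic blocks. Given powers of two $2\leq D\leq T$, set
\begin{align*}
\Om_{T,D}&=\{T\leq t<2T,\ D/2\leq t-r<D\}\quad\quad\text{if $D<T$},\\
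\Om_{T,T}&=\{T\leq t<2T,\ t-r\geq T/2\}.
\end{align*}
Then $|\Om_{T,D}|\approx T^nD$, and $r\approx T$ on $\Om_{T,D}$ whenever $D<T$. Let $Z$ range over Klainerman's vector fields \cite{Kl}, namely $S=t\d_t+r\d_r$, the boosts $t\d_i+x_i\d_t$ and the rotations. It is convenient to label Lebesgue norms by the reciprocal $0\leq s\leq 1$ of the exponent, so we put
\begin{equation*}
[f]_{s;T,D}=\left(\frac1{|\Om_{T,D}|}\int_{\Om_{T,D}}|f|^{1/s}\right)^s,\quad\quad \|f\|_{s;T,D}=[f]_{s;T,D}+\sum_Z\,[Zf]_{s;T,D}.
\end{equation*}
These norms decrease with $s$, and $s=0$ corresponds to the supremum.

\begin{lemma}\label{sob}
The following hold with constants independent of $T$ and $D$.
\begin{itemize}
\item[(a)] If $s\neq\frac1{n+1}$ and $s^*=\max(s-\frac1{n+1},0)$, then $[f]_{s^*;T,D}\leq C\|f\|_{s;T,D}$.
\item[(b)] Let $i\geq1$ be an integer and let $W$ be a free wave whose data at $t=2$ are supported in $r\leq1$ and have unit norm in $H^i\times H^{i-1}$. Then $[W]_{s;T,D}\leq C(TD)^{-m}$ whenever $s>\frac12-\frac i{n+1}$.
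\end{itemize}
\end{lemma}

\begin{proof}
Recall that $(t+r)|(\d_t+\d_r)f|+(t-r)|\nabla_{t,x}f|\leq C\sum|Zf|$. When $D<T$, the variables $(t/T,(t-r)/D,x/r)$ map the block onto the fixed manifold $[1,2)\times[\frac12,1)\times S^{n-1}$, with comparable normalized measures. Derivatives in these variables are bounded by $C\sum|Zf|$, so (a) is the Sobolev inequality on that manifold. When $D=T$, we use the variables $(t/T,x/T)$ instead.

For part (b), note that applying at most $i$ vector fields to $W$ produces free waves $W'$ whose data are bounded in $L^2\times H^{-1}$ and supported in $r\leq1$. By repeated use of (a), it suffices to show that $[W']_{1/2;T,D}\leq C(TD)^{-m}$. When $D\leq16$, this follows from the bound $\|W'(t)\|_{L^2}\leq C$, a consequence of Plancherel's theorem and the compact support. When $D\geq32$, we recall that the fundamental solution is a constant multiple of $(t^2-r^2)^{-m}$ inside the light cone. At the points $(t-2,x-y)$ with $(t,x)\in\Om_{T,D}$ and $|y|\leq2$, this function and each of its derivatives are $O((TD)^{-m})$.
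\end{proof}

For nonradial sources, we shall use a Lorentz invariant decomposition of $L$. Fix a nonnegative $\chi\in\mathcal C_c^\infty(\frac12,2)$ such that $\sum_h\chi(\sigma/h)=1$ for $\sigma>0$, where $h$ runs over $2^{\mathbb Z}$.

\begin{lemma}\label{dec}
There is a smooth function $\Phi$, supported in $[\frac12,\infty)$, such that
\begin{equation}\label{Phi}
|\Phi(\sigma)|\leq C\br{\sigma}^{-m-1},\quad\quad \int_{\R^{n-1}}\Phi(\sigma-|\zeta|^2)\:d\zeta=\frac12\,\chi(\sigma).
\end{equation}
If $L_h$ is convolution with $E_h=h^{-m}\Phi((t^2-r^2)/h)\,\mathbf 1_{\{t>0\}}$, then $Lf=\sum_hL_hf$ in $L^2_{\rm loc}$ for each $f\in L^2$ of compact support.
\end{lemma}

\begin{proof}
Let $I^mg(\sigma)=\pi^{-m}\int_{\R^{n-1}}g(\sigma-|\zeta|^2)\,d\zeta$. In polar coordinates, this is the Riemann--Liouville integral of order $m$, whose kernel is a multiple of $(\sigma-\sigma')_+^{m-1}$. We take $\Phi=\frac12\pi^{-m}I^m\chi^{(n-1)}$. The identity in \eqref{Phi} holds because $I^mI^m$ is the $(n-1)$-fold primitive. The decay follows by $n-1$ integrations by parts when $\sigma\geq4$.

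By \eqref{Phi}, the integral of $E_h(t,\cdot)$ over a hyperplane at distance $|a|$ from the origin is $\frac12\chi((t^2-a^2)/h)$. Its Fourier transform in $x$ is thus $\frac12\int e^{-ia|\xi|}\chi((t^2-a^2)/h)\,da$. The partial sums over $h$ are bounded by $t$ and converge to $\sin(t|\xi|)/|\xi|$, as needed.
\end{proof}

\section{The Inhomogeneous Equation in High Dimensions}\label{inh}

We now measure the effect of a source in $\Om_{T',D'}$ on the solution in $\Om_{T,D}$. By finite speed of propagation, only the blocks with $T'\leq T$ and $D'\leq D$ matter, and all sums below are restricted to those. The effect will be expressed in terms of
\begin{equation}\label{K}
K_\ell=T^{-m}\,T'^{\,m+1}D'\cdot\min\left\{(T'/D)^m,\ (T'/D)^\ell\right\},\quad\quad 0\leq\ell\leq m.
\end{equation}
Our first proposition deals with radial sources, for which one may take $\ell=0$. Given a radial $f$ whose weak derivative $\Theta f$ is locally bounded in $\{t>2,\ r>0\}$, we set
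\begin{equation*}
|f|_{\mu;T,D}=\operatorname*{ess\,sup}_{\Om_{T,D}}\ (r/T)^\mu\bigl(|f|+|\Theta f|\bigr).
\end{equation*}

\begin{prop}\label{rad}
Let $n\geq4$ and $\max(m-2,0)<\mu<m$. For radial $f$, one has
\begin{equation*}
|Lf|_{\mu;T,D}\leq C\sum_{T',D'}K_0\cdot|f|_{\mu+2;T',D'}.
\end{equation*}
\end{prop}

\begin{proof}
Set $j=m-\mu$ and fix some $i$ with $\max(j,1)<i<\min(m,2)$. Since $1+\ka|w|\geq(\ka|w|)^{2-i}$, the kernel in \eqref{key} satisfies
\begin{equation}\label{ki}
\ka\int_{-\infty}^1k\:dw\leq\ka^i\int_{-\infty}^1\br{w}^{1-m}|w|^{i-2}\:dw\leq C\ka^i.
\end{equation}
Let $(t,r)$ lie in $\Om_{T,D}$ and let $\Sigma'$ be the part of $\Sigma$ that corresponds to $\Om_{T',D'}$. On $\Sigma'$, we have $\la\leq2T'$, and $\de$ is confined to an interval of length $2D'$. Leaving the jump at $t'=2$ aside for the moment, we see from \eqref{key} that it suffices to prove
\begin{equation}\label{I}
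I\equiv\iint_{\Sigma'}k\,\la^{j-2}\:d\la\,d\de\leq C(r/T)^j\,T'^{\,j-1}D'\cdot\min(1,T'/D)^m.
\end{equation}

\Case{1} Suppose $D\geq16T'$. Then $t'+\la\leq4T'\leq(t-r)/2$, so $\de$ and $\de-2\la$ are both comparable to $D$, while $\ka\approx r/T$. This gives
\begin{equation}\label{far}
k\leq|w|^{-m}\leq C\left(\frac{r\la}{TD}\right)^m.
\end{equation}
Thus, $I\leq C(r/T)^mD^{-m}T'^{\,m+j-1}D'$, which implies \eqref{I} because $j<m$.

\Case{2} Suppose $D\leq8T'$, $D<T$ and $D'<T'$. Then $r\approx T$ and $\la\approx T'$, so \eqref{I} follows from the trivial bound $k\leq1$.

\Case{3} Suppose $D\leq8T'$ and either $D=T$ or $D'=T'$. Then $T'\leq D\leq8T'$.

\Subcase{3a} If $D'\leq T'/4$, then $D=T$ and $\de\geq T/4$. In this case, $\la,\de,T'$ are all comparable to $T$, so $\ka\approx r/T$ and $d\la\approx T\ka\,dw$. Using \eqref{ki}, we get $I\leq CT^{j-1}D'(r/T)^i$, and \eqref{I} follows.

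\Subcase{3b} If $D'\geq T'/2$, it suffices to show that $I\leq C\min(r,T')^j$, since either $r\approx T$ or $T'\approx T$. Where $w\leq0$, we have $\la\leq\de/2$. By \eqref{co2} and \eqref{ki}, this part of $I$ is at most
\begin{equation*}
C\int_0^{16T'}\de^{j-1}\left(\frac{2r}{2r+\de}\right)^id\de\leq C\min(r,T')^j,
\end{equation*}
as $0<j<i$. Where $w>0$, we have $\max(2\la-2r,0)<\de<2\la$ and $k\leq\min(1,r/\la)$. Since $0<j<2$, this part is at most
\begin{equation*}
2\int_0^{2T'}\la^{j-2}\min(r,\la)\min(1,r/\la)\:d\la\leq C\min(r,T')^j.
\end{equation*}

It remains to treat the jump. Its contribution to \eqref{key} is at most $CJ\cdot|f|_{\mu+2;2,2}$, where $J=\int k\la^{j-1}d\la$ is taken over the points of $\Sigma$ with $t'=2$ and $\la\leq1$. We need to know that $J\leq C(r/T)^jD^{-m}$. When $D\geq32$, this follows from \eqref{far}. When $D\leq16$, we have $T\leq C\br r$ and $J\leq C$, so we need only check that $J\leq Cr^j$. Set $\sigma=\la/r$ and $\sigma_0=(t-r-2)/r$. Then \eqref{co} and \eqref{co2} give $|w|\geq|\sigma-\sigma_0|/2$, whence
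\begin{equation*}
J\leq Cr^j\int_0^\infty\sigma^{j-1}\br{\sigma}^{-1}\br{\sigma-\sigma_0}^{1-m}\:d\sigma.
\end{equation*}
For $\sigma\geq1$, the integrand is at most $C\br{\sigma}^{j-m-1}+C\br{\sigma-\sigma_0}^{j-m-1}$. Since $0<j<m$, the integral is bounded uniformly in $\sigma_0$.
\end{proof}

Our second proposition deals with arbitrary sources. These may concentrate in angle, which accounts for the loss $\ell>0$. The estimate is a blockwise form, with endpoint weights, of the weighted Strichartz estimates in \cite{Ge, GLS}. The use of hyperbolic space in this context is due to Georgiev \cite{Ge} and Tataru \cite{Ta}.

We shall need one standard fact about that space; see \cite{He, Ko}. If $g$ is smooth and compactly supported on $[1,\infty)$, then the operator on $L^2(\mathbb H^n)$ with kernel $g(\cosh\operatorname{dist}(z,z'))$ is a spectral multiplier. Its symbol is the Euclidean Fourier transform of the Abel transform
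\begin{equation}\label{abel}
\mathcal Ag(a)=\int_{\R^{n-1}}g\left(\cosh a+|\zeta|^2/2\right)d\zeta,\quad\quad a\in\R.
\end{equation}
In particular, the norm of this operator is at most $\|\mathcal Ag\|_{L^1(\R)}$.

\begin{prop}\label{gen}
Let $n\geq4$, $0<s\leq s'\leq1-s$ and $ns>m-1+s'$. With $\ell=m(s'-s)$, one has
\begin{equation}\label{g0}
[Lf]_{s;T,D}\leq C\sum_{T',D'}K_\ell\cdot[f]_{s';T',D'}.
\end{equation}
If $f$ is locally of class $W^{1,1/s'}$ in the half-space $t\geq2$, then one also has
\begin{equation}\label{g1}
\|Lf\|_{s;T,D}\leq C\sum_{T',D'}K_\ell\cdot\|f\|_{s';T',D'}+C(TD)^{-m}\|f(2,\cdot)\|_{H^1},
\end{equation}
and $Lf$ has zero trace at $t=2$ when the right side is finite.
\end{prop}

\begin{proof}
To prove \eqref{g0}, we may take $f$ to be bounded and supported in one block $\Om'=\Om_{T',D'}$. For $X=(t,x)$ in $\Om=\Om_{T,D}$ and $Y=(t',y)$ in $\Om'$, set
\begin{equation*}
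Q=(t-t')^2-|x-y|^2,\quad\quad \tau=\sqrt{t^2-|x|^2},\quad\quad \tau'=\sqrt{t'^{\,2}-|y|^2}.
\end{equation*}
Note that $TD/2\leq\tau^2\leq8TD$, and similarly for $\tau'$. We also put $M=(TD)^{-m}T'^{\,n}D'$.

If $D\geq16T'$, then $Q\approx TD$, so the fundamental solution is $O((TD)^{-m})$ at $X-Y$. This gives $[Lf]_{0;T,D}\leq CM[f]_{1;T',D'}$, and $M=K_\ell$ in this case. We may thus assume that $D\leq8T'$. Set $\theta=(D/T')^m$.

\Step{1} We begin with the geometry of the pairs $(X,Y)$ for which $t'<t$ and $Q>0$. Writing $X=\tau z$ and $Y=\tau'z'$ with $z,z'$ on the unit hyperboloid $\mathbb H^n$, we have
\begin{equation}\label{Q}
Q=\tau^2+\tau'^{\,2}-2\tau\tau'\cosh\operatorname{dist}(z,z').
\end{equation}
When $Q>0$, the conditions $t'<t$ and $\tau'<\tau$ are equivalent, and $Q\leq(\tau-\tau')^2$.

For such pairs, each of the directions $x/|x|$, $y/|y|$ lies in a cap of measure $C\theta$ about the other. This is trivial if $T'\leq D$. Otherwise, $|x|\approx T$ and $|y|\approx T'$, so the angle $\alpha$ between $x$ and $y$ satisfies
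\begin{equation*}
1-\cos\alpha\leq\frac{(t-t')^2-(|x|-|y|)^2}{2|x||y|}\leq\frac{CD}{T'}\:.
\end{equation*}
Next, we claim that
\begin{equation}\label{meas}
|\{Y\in\Om':\ t'<t,\ 0<Q\leq h\}|\leq C\theta\,\frac h{TD}\,|\Om'|
\end{equation}
for all $X\in\Om$ and $h>0$. If $h\geq TD/32$, this follows from the restriction on the angle. If $T'D'\geq TD/64$, then $T'\approx T$ and $D'\approx D$. We move $X$ to $(\tau,0)$ by a Lorentz transformation, after which $|y|\leq\tau$ and $t'$ lies in an interval of length $h/|y|$. The measure is thus at most $C\tau^{n-1}h$, which gives \eqref{meas}.

In the remaining case, $\tau'\leq\tau/2$ and $h\leq\tau^2/16$. Along each ray from the origin, $Q$ is decreasing in $\tau'$ by \eqref{Q}, and $\tau'\d_{\tau'}Q=Q+\tau'^{\,2}-\tau^2\leq-\tau^2/2$ wherever $Q\leq h$. Thus, $\ln t'$ is confined to an interval of length $2h/\tau^2$ on each ray. The parameter $y/t'$ of the ray lies in a set of measure $C\theta D'/T'$. Since $dY=t'^{\,n+1}\,d(\ln t')\,d(y/t')$, we obtain \eqref{meas} once again.

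\Step{2} Set $\Lambda=TD/h$. The function $L_hf$ vanishes on $\Om$ unless $\Lambda\geq1/16$, and we claim that
\begin{align}
[L_hf]_{0;T,D}&\leq CM\Lambda^m\cdot[f]_{1;T',D'},\label{e1}\\
[L_hf]_{0;T,D}&\leq CM\theta\Lambda^{m-1}\cdot[f]_{0;T',D'},\label{e2}\\
[L_hf]_{1/2;T,D}&\leq CM\theta\Lambda^{-1}\ln(2+\Lambda)\cdot[f]_{1/2;T',D'}.\label{e3}
\end{align}
By \eqref{Phi}, the kernel of $L_h$ is at most $Ch^{-m}\br{Q/h}^{-m-1}$. This gives \eqref{e1} at once. It also gives \eqref{e2}, once we apply \eqref{meas} to the dyadic ranges of $Q/h$. When $\Lambda\leq32$, estimate \eqref{e3} follows from Schur's test and the restriction on the angle.

Suppose then that $\Lambda>32$, so that $h\leq\tau^2/16$. For fixed $\tau>\tau'$, the kernel of $L_h$ is a function of $\cosh\operatorname{dist}(z,z')$. By \eqref{Phi} and \eqref{Q}, its Abel transform \eqref{abel} is
\begin{equation*}
\tfrac12(\tau\tau')^{-m}\chi(Q_a/h),\quad\quad Q_a=\tau^2+\tau'^{\,2}-2\tau\tau'\cosh a.
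\end{equation*}
This vanishes unless $(\tau-\tau')^2\geq h/2$, and its support has measure at most $Ch/(\tau(\tau-\tau'))$. Indeed, if $(\tau-\tau')^2\geq4h$, then
\begin{equation*}
|\d_aQ_a|^2=\bigl((\tau-\tau')^2-Q_a\bigr)\bigl((\tau+\tau')^2-Q_a\bigr)\geq\tfrac14\tau^2(\tau-\tau')^2
\end{equation*}
on the support. Otherwise, $\tau'\geq\tau/2$ and $|a|\leq\ln(\tau/\tau')\leq2(\tau-\tau')/\tau\leq8h/(\tau(\tau-\tau'))$ there.

Since $dX=\tau^nd\tau\,dz$, the norm of $L_h\colon L^2(\Om')\to L^2(\Om)$ is at most that of the scalar kernel
\begin{equation*}
Ch\left(\frac{\tau'}{\tau}\right)^{1/2}\frac{1}{\tau-\tau'}\cdot\mathbf 1_{\{\tau-\tau'\geq\sqrt{h/2}\}},\quad\quad \tau\approx\sqrt{TD},\quad\tau'\approx\sqrt{T'D'},
\end{equation*}
from $L^2(d\tau')$ to $L^2(d\tau)$. The latter is at most $Ch(T'D'/TD)^{1/2}\ln\Lambda$. To see this, use the Hilbert--Schmidt norm when $T'D'<TD/64$ and Young's inequality otherwise. Multiplying by $(|\Om'|/|\Om|)^{1/2}$, we arrive at \eqref{e3}.

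\Step{3} We interpolate \eqref{e1}, \eqref{e2} and \eqref{e3} with the weights $s'-s$, $1-s-s'$ and $2s$ to get
\begin{equation*}
[L_hf]_{s;T,D}\leq CM\theta^{1-(s'-s)}\,\Lambda^{m-1+s'-ns}\ln(2+\Lambda)\cdot[f]_{s';T',D'}.
\end{equation*}
The power of $\Lambda$ is negative by assumption, and $M\theta^{1-(s'-s)}\leq CK_\ell$. Summing over $h$, we deduce \eqref{g0}.

Finally, the boosts and rotations commute with $L$, while $SL=L(S+2)$. As a distribution on $\R^{1+n}$, each $Zf$ is the sum of its part in $t>2$ and a Dirac mass on $t=2$ of weight $(Zt)f(2,\cdot)$. We apply \eqref{g0} to the former. The latter generates a free wave with data in $H^2\times H^1$, and Lemma \ref{sob}(b) applies because $s>\frac12-\frac1{n-1}>\frac12-\frac2{n+1}$. This proves \eqref{g1}. It also shows that $Lf$ is of class $W^{1,1/s}$ across $t=2$, so its trace is zero.
\end{proof}

\section{Estimates for the Coupled System}\label{non}

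We now combine the two propositions of the previous section with a summation over blocks. The point is to sum over $D$ in $\ell^q$ for $u$ and in $\ell^p$ for $v$, whatever norms are used within each block. A similar choice of norm in the radial variable appears in \cite{LS} for the single equation.

\begin{proof}[Proof of Theorem \ref{main}]
We solve \eqref{int} for $2\leq t<2T_*$, where $T_*$ is either a power of two or infinite. All constants are independent of $T_*$ and $\e\leq1$.

\Step{1} We first choose block norms $\|\cdot\|^{(1)}$, $\|\cdot\|^{(2)}$ and numbers $0\leq\ell_1<1/q$, $0\leq\ell_2<1/p$ such that
\begin{equation}\label{blk}
\begin{split}
\|\e u_0+LF(v)\|^{(1)}_{T,D}&\leq C\e(TD)^{-m}+C\sum_{T',D'}K_{\ell_1}\bigl(\|v\|^{(2)}_{T',D'}\bigr)^p,\\
\|\e v_0+LG(u)\|^{(2)}_{T,D}&\leq C\e(TD)^{-m}+C\sum_{T',D'}K_{\ell_2}\bigl(\|u\|^{(1)}_{T',D'}\bigr)^q.
\end{split}
\end{equation}
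In each case below, the free waves are handled by Lemma \ref{sob}(b) with $s=0$. Under (G), we only consider functions $u,v$ whose traces at $t=2$ are $\e\phi_1,\e\phi_2$. The traces of $F(v),G(u)$ are then $O(\e)$ in $H^1$, so the last term of \eqref{g1} is acceptable.

\Case{1} Assume (R) and set $m_0=\max(m-2,0)$. Our hypothesis gives $qm_0-2<m$ and $(pq-1)m_0<2(p+1)$. Since $p\leq q$, the latter also implies $pm_0<m_0+2$. Taking $\nu$ slightly larger than $\max(m_0,qm_0-2)$ and then $\mu$ slightly larger than $m_0$, we get
\begin{equation}\label{mn}
m_0<\mu,\nu<m,\quad\quad p\nu<\mu+2,\quad\quad q\mu<\nu+2.
\end{equation}
We use the norm $|\cdot|_\mu$ for $u$ and the norm $|\cdot|_\nu$ for $v$. By \eqref{FG} and \eqref{mn}, we have $|F(v)|_{\mu+2}\leq C|v|_\nu^p$ and $|G(u)|_{\nu+2}\leq C|u|_\mu^q$ on each block. Proposition \ref{rad} then gives \eqref{blk} with $\ell_1=\ell_2=0$.

\Case{2} Assume (G) with $n=4$. We use the norm $\|\cdot\|_s$ with $s=2/11$ for both unknowns. Since $s<1/5$, it controls the supremum by Lemma \ref{sob}(a), so $\|F(v)\|_s\leq C\|v\|_s^p$ and $\|G(u)\|_s\leq C\|u\|_s^q$ on each block. Since $s>1/6$, Proposition \ref{gen} applies with $s'=s$, and \eqref{blk} holds with $\ell_1=\ell_2=0$.

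\Case{3} Assume (G) with $n\geq5$. Set $b=m^2-m-1>0$ and
\begin{equation*}
s(\xi)=\frac{m^2-1+\xi}{2m(m+1)}\:,\quad\quad\text{so that}\quad\quad s(\xi)-\frac1{n+1}=\frac{b+\xi}{2m(m+1)}\:.
\end{equation*}
One has $ns(\xi)-(m-1)=s(n\xi)$, and this is at most $1-s(\xi)$ when $\xi\leq1$. Proposition \ref{gen} thus applies to $s=s(\xi)$ and $s'=s(\xi')$ whenever $0<\xi\leq1$ and $\xi\leq\xi'<n\xi$, with a loss $\ell<m\xi/(m+1)$. Given $b'$ slightly larger than $b$, we choose
\begin{equation*}
\xi=b'\cdot\frac{pq+(n-1)p-n}{n^2-pq}\:,\quad\quad \eta=b'\cdot\frac{pq+(n-1)q-n}{n^2-pq}\:.
\end{equation*}
These numbers satisfy $n\xi=p\eta+(p-1)b'$ and $n\eta=q\xi+(q-1)b'$. Moreover, $0<\xi\leq\eta$, and $p\eta-q\xi$ is a positive multiple of $(q-p)(n-pq)\geq0$. By \eqref{G}, we then have
\begin{equation}\label{xe}
\xi\leq\eta<1,\quad\quad q\xi\leq p\eta<\frac{m+1}m\:.
\end{equation}
We use the norm $\|\cdot\|_{s(\xi)}$ for $u$ and the norm $\|\cdot\|_{s(\eta)}$ for $v$. Since $|ZF(v)|\leq A|v|^{p-1}|Zv|$, H\"older's inequality and Lemma \ref{sob}(a) give
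\begin{equation*}
\|F(v)\|_{s(\xi')}\leq C\|v\|_{s(\eta)}^p,\quad\quad \xi'=\max\bigl(\xi,\ p\eta+(p-1)b\bigr)<n\xi
\end{equation*}
on each block. The same argument applies to $G(u)$. This proves \eqref{blk}, while \eqref{xe} ensures that $q\ell_1<1$ and $p\ell_2<1$.

\Step{2} Next, we sum over $D$. Set
\begin{equation*}
\cU(u;T)=T^m\Bigl(\sum_DD\,\bigl(\|u\|^{(1)}_{T,D}\bigr)^q\Bigr)^{1/q},\quad\quad
\cV(v;T)=T^m\Bigl(\sum_DD\,\bigl(\|v\|^{(2)}_{T,D}\bigr)^p\Bigr)^{1/p}
\end{equation*}
and introduce the exponents
\begin{equation*}
\gamma_1=m+1+q^{-1}-mp,\quad\quad \gamma_2=m+1+p^{-1}-mq.
\end{equation*}
Given $v$, let $u=\e u_0+LF(v)$ and $\Psi(v)=\e v_0+LG(u)$. By \eqref{K} and \eqref{blk},
\begin{equation*}
T^mD^{1/q}\|u\|^{(1)}_{T,D}\leq C\e D^{1/q-m}+C\sum_{T'\leq T}\omega(T'/D)\cdot T'^{\,\gamma_1}\cV(v;T')^p,
\end{equation*}
where $\omega(\sigma)=\sigma^{-1/q}\min(\sigma^m,\sigma^{\ell_1})$. As $\ell_1<1/q<m$, this function is summable over $2^{\mathbb Z}$. Young's inequality and the same argument for $\Psi(v)$ now give
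\begin{equation}\label{UV}
\begin{split}
\cU(u;T)&\leq C_0\e+C\bigl\|T'^{\,\gamma_1}\cV(v;T')^p\bigr\|_{\ell^q(T'\leq T)},\\
\cV(\Psi(v);T)&\leq C_0\e+C\bigl\|T'^{\,\gamma_2}\cU(u;T')^q\bigr\|_{\ell^p(T'\leq T)}.
\end{split}
\end{equation}
We take $C_0$ so large that $\cV(v_0;T)\leq C_0$ for all $T$.

Let $\cS$ be the set of all $v$ such that $\cV(v;T)\leq2C_0\e$ for $T\leq T_*$. We require $v$ to be radial under (R) and to have trace $\e\phi_2$ under (G). Setting $\Pi(T)=\|T'^{\,\gamma_1}\|_{\ell^q(T'\leq T)}$, we find that
\begin{equation}\label{ball}
\cU(u;T)\leq C\bigl(\e+\e^p\Pi(T)\bigr),\quad\quad \cV(\Psi(v);T)\leq C_0\e+C\cE\e
\end{equation}
for all $v\in\cS$, where
\begin{equation*}
\cE=\e^{q-1}\bigl\|T^{\gamma_2}\bigr\|_{\ell^p(T\leq T_*)}+\e^{pq-1}\bigl\|T^{\gamma_2}\Pi(T)^q\bigr\|_{\ell^p(T\leq T_*)}.
\end{equation*}
In particular, $\Psi$ maps $\cS$ into itself as soon as $\cE$ is small.

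\Step{3} Let us determine when $\cE$ is small. The number $\Gamma'=\Gamma(q,p)$ satisfies $\Gamma'\leq\Gamma$, with equality only if $p=q$. A direct computation gives
\begin{equation*}
\gamma_1=p\Gamma-\Gamma',\quad\quad \gamma_2=q\Gamma'-\Gamma,\quad\quad q\gamma_1+\gamma_2=(pq-1)\Gamma.
\end{equation*}
Thus, $\gamma_1\geq(p-1)\Gamma$ and $\gamma_2\leq(q-1)\Gamma$, and both inequalities are strict when $p<q$.

In part (a), both $\gamma_2$ and $q\gamma_1+\gamma_2$ are negative. Since $\Pi(T)^q\leq C(1+T^{q\gamma_1})\ln T$, we get $\cE\leq C\e^{q-1}$ with $T_*=\infty$. In part (b), we have $\gamma_1>0>\gamma_2$ and $T^{\gamma_2}\Pi(T)^q\leq C$, so
\begin{equation*}
\cE\leq C\e^{q-1}+C\e^{pq-1}(\ln T_*)^{1/p}.
\end{equation*}
In part (c), we have $\gamma_1=\gamma_2=0$, so
\begin{equation*}
\cE\leq C\e^{p-1}(\ln T_*)^{1/p}+C\left(\e^{p-1}(\ln T_*)^{1/p}\right)^{p+1}.
\end{equation*}
In part (d), we have $\gamma_1>0$, so
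\begin{equation*}
\cE\leq C\left(\e T_*^\Gamma\right)^{q-1}+C\left(\e T_*^\Gamma\right)^{pq-1}.
\end{equation*}
In each case, $\cE$ is as small as we wish for $T_*$ of the asserted size, provided that $c$ and $\e_0$ are small.

\Step{4} We now produce a fixed point of $\Psi$, which gives a solution of \eqref{int}.

Assume (G). Define $\cU_0,\cV_0$ in the same way as $\cU,\cV$, but without the vector fields, and give $\cS$ the metric $d(v,\bar v)=\sup_{T\leq T_*}\cV_0(v-\bar v;T)$. This is complete by weak compactness in Sobolev spaces and weak continuity of the trace. We have
\begin{equation*}
|F(v)-F(\bar v)|\leq A(|v|+|\bar v|)^{p-1}|v-\bar v|,
\end{equation*}
and similarly for $G$. We may thus repeat Steps 1 and 2 with \eqref{g0} in place of \eqref{g1}, using H\"older's inequality in the sums over $D'$. Together with \eqref{ball}, this gives $\cU_0(u-\bar u;T)\leq C\e^{p-1}\Pi(T)\,d(v,\bar v)$ and then
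\begin{equation*}
d(\Psi(v),\Psi(\bar v))\leq C\bigl\|T^{\gamma_2}(\e+\e^p\Pi)^{q-1}\e^{p-1}\Pi\bigr\|_{\ell^p(T\leq T_*)}\,d(v,\bar v)\leq C\cE\,d(v,\bar v).
\end{equation*}
Hence $\Psi$ is a contraction when $\cE$ is small.

Assume (R). Then $\cS$ is a closed convex subset of $L^1_{\rm loc}$. On bounded sets, the functions $F(v)$ and $G(u)$ are $O(r^{-\mu-2})$ and $O(r^{-\nu-2})$, uniformly for $v\in\cS$. By Lemma \ref{ray}(a) and dominated convergence, $\Psi$ is continuous on $\cS$. Given any sequence $v_i\in\cS$, we may also pass to a subsequence along which $r^{\nu+2}G(u_i)$ converges weak-$*$ in $L^\infty$ on bounded sets. Then $\Psi(v_i)$ converges pointwise for $r>0$ by Lemma \ref{ray}(a). Being uniformly $O(r^{-\nu})$, it converges in $L^1_{\rm loc}$ as well. Thus, $\Psi(\cS)$ is relatively compact, and the Schauder--Tychonoff theorem provides a fixed point.

\Step{5} Finally, we prove the uniqueness claimed in the introduction under (R). When $(n-5)q<n+1$, we have $qm_0-2<m_0+1$, so we may arrange that $|\mu-\nu|<1$ in \eqref{mn}. We show that there is at most one radial solution with $r^\mu u$ and $r^\nu v$ locally bounded.

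Let $0<j<1$ and $0<\beta\leq2$. If $|f|\leq\la^{j-m-2+\beta}$ and $f$ vanishes for $t'<t-h$, then
\begin{equation}\label{loc}
r^{m-j}|Lf(t,r)|\leq Ch^\beta.
\end{equation}
When $r\leq2h$, this follows from \eqref{abs} because $\la\leq3h$. When $r\geq2h$, the integral in \eqref{rep} is over a set of area $O(h^2)$ on which $\la\approx r$ and $w\geq1/2$, so it follows again.

Choose $e>0$ so that $\mu+e$ and $\nu+e$ both lie in $(m-1,m)$. Suppose that two solutions agree up to time $t_0$, and let $\mathcal D$ be the supremum of $r^{\mu+e}|u-\bar u|+r^{\nu+e}|v-\bar v|$ for $t\leq t_0+h$. Then $\mathcal D$ is finite, while
\begin{equation*}
|F(v)-F(\bar v)|\leq C\mathcal Dr^{-p\nu-e},\quad\quad |G(u)-G(\bar u)|\leq C\mathcal Dr^{-q\mu-e}.
\end{equation*}
Since the inequalities in \eqref{mn} are strict, \eqref{loc} gives $\mathcal D\leq Ch^\beta\mathcal D$ for some $\beta>0$. The solutions thus agree slightly beyond $t_0$, and uniqueness follows by continuation.
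\end{proof}

\begin{corollary}\label{lip}
Let $n\geq4$ and let $1<p\leq q$ be any exponents with $\Gamma(p,q)<0$. Assume \eqref{FG} and suppose that $F',G'$ are bounded. If the data are radial, or if $n\leq5$, then \eqref{sys} has a global solution for all small $\e$.
\end{corollary}

\begin{proof}
Since $F',G'$ are bounded, \eqref{FG} remains valid when $(p,q)$ is moved along the segment toward $(1,1)$. The function $\Gamma$ tends to infinity along this segment, so there is a first point at which it vanishes. Just before that point, one has both $\Gamma<0$ and \eqref{sub}. Part (a) of Theorem \ref{main} then applies.
\end{proof}

\end{document}
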